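# Asymptotically sharp energy bounds for the ideal non-abelian anyon gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundholm and Qvarfordt bounded the ground-state energy of $N$ ideal anyons, for an arbitrary unitary braid group representation, in terms of the exchange parameter $\alpha$. We improve their explicit lower and upper bounds for every $\alpha>0$. We then show that the optimal lower bound is $2\pi\alpha N^2(1+O(\alpha^{1/3}))$ for large $N$. More precisely, the optimal bound is governed by the harmonic mean of the two spectral gaps of the exchange matrix on either side of $1$. The same constant holds in the Lieb–Thirring inequality. For abelian anyons we also determine the energy of the homogeneous gas, and the best Lieb–Thirring constant, to leading order as $\alpha\to0$.

## 1. Introduction

### 1.1 Setting

Let $\rho$ be a finite-dimensional unitary representation of the braid group $B_N$, $N\ge2$. It defines a flat Hermitian bundle over the space of $N$-point subsets of the plane.

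A *state* on a closed rectangle $R$ is a smooth section over the configurations in $R$ that vanishes near collisions. It is a *Dirichlet state* if it also vanishes when a particle is near $\partial R$. States on $\mathbb R^2$ are Dirichlet states on arbitrarily large squares. The quantities $|\Psi|^2$ and $|\nabla_j\Psi|^2$ are ordinary functions of $(x_1,\dots,x_N)$, and the energy is
$$T[\Psi]=\sum_j\int|\nabla_j\Psi|^2 .$$

As in [LQ], $E_N$ and $\bar E_N$ are the infima of $T[\Psi]/\|\Psi\|^2$ over states and Dirichlet states on $Q=[0,1]^2$. The one-body density of a normalized state is $\varrho$, so $\int\varrho=N$.

Put
$$\alpha_\pm=\min\{t\ge0: e^{\pm i\pi t}\in\operatorname{spec}\rho(\sigma_1)\},\qquad \alpha=\min(\alpha_+,\alpha_-),\qquad \gamma=\frac{2\alpha_+\alpha_-}{\alpha_++\alpha_-},$$
with $\gamma=0$ if $\alpha=0$. The number $\alpha\in[0,1]$ is the exchange parameter $\alpha_2$ of [LQ], and $\alpha\le\gamma\le2\alpha$. For *abelian anyons*, $\rho(\sigma_j)=e^{i\pi\alpha}$ and $\gamma=\alpha(2-\alpha)$.

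Constants $C$ are universal unless a dependence is indicated.

### 1.2 Previous results

The main theorem of Lundholm and Qvarfordt [LQ, Theorem 1.2] is
$$\tfrac14C(\rho)N^2\big(1-O(N^{-1})\big)\le E_N\le\bar E_N\le2\pi^2N^2\big(1+O(N^{-1/2})\big),\tag{1}$$
with the closed-form estimate
$$C(\rho)\ge\max\{\tfrac14\min(\alpha/3,\,0.147),\ \alpha_N/3\}.$$
Here $\alpha_N\le\alpha$ accounts for exchanges that enclose other particles, and it may vanish. They also prove $T\ge c\alpha\int\varrho^2$ for some universal $c>0$.

These results extend work on abelian anyons by Lundholm–Solovej [LSo1, LSo2], Larson–Lundholm [LL] and Lundholm–Seiringer [LSe]. For small $\alpha$, the coefficient of $N^2$ in the known lower bounds is $\frac\pi4\alpha(1-O(\alpha^{1/3}))$ [LSe, LQ], or $\pi\alpha_N(1-O(\alpha_N^{1/3}))$ [LL, LQ]. For abelian anyons, [LSe, Proposition 3.3] gives
$$\bar E_N\le C(N+\alpha N^2).\tag{2}$$
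I know of no better bounds for the ideal gas in the thermodynamic limit.

When $\alpha N$ stays bounded, mean-field limits are known for abelian anyons with smeared flux [LR, V]. For point fluxes, Ataei, Girardot and Lundholm [AGL] computed the limiting energy of Jastrow trial states, which gives an upper bound. A semiclassical analysis of the gas appears in the physics paper [AC].

### 1.3 New results

**Theorem 1 (all $\alpha$).** For every $N\ge2$ and every $\rho$, we have $E_N\ge\frac{2\pi}9\alpha N^2$. Moreover, uniformly in $\rho$,
$$\frac{\pi}{2\sqrt2}\,\alpha N^2\big(1-O(N^{-1/2})\big)\le E_N\le\bar E_N\le\frac{2\pi^2}{\sqrt3}N^2\big(1+O(N^{-1/2})\big).$$

The upper coefficient drops from $19.74$ to $11.40$. The lower coefficient exceeds the closed-form one in (1) by a factor of at least $13$. For the examples in [LQ], the lower coefficients of $N^2$ are:

| Model | $\alpha$ | [LQ], proved | [LQ], numerical | Theorem 1 |
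|---|---|---|---|---|
| Ising | $1/8$ | $1/96$ | $0.063$ | $0.138$ |
| Clifford | $1/4$ | $1/192$ | $0.009$ | $0.277$ |
| Fibonacci | $3/5$ | $1/60$ | $0.088$ | $0.666$ |

**Theorem 2 (small $\alpha$).** For every $N\ge2$ and every $\rho$ with $\alpha>0$,
$$E_N\ge2\pi\alpha\,(1-C\alpha^{1/3})\,N(N-1),\tag{3}$$
$$E_N\ge2\pi\gamma\,\big(1-C\alpha^{1/3}-C(\alpha N)^{-1/6}\big)N^2.\tag{4}$$
Every normalized state on $\mathbb R^2$ satisfies
$$T[\Psi]\ge2\pi\gamma\,(1-C\alpha^{1/3})\int\varrho^2.\tag{5}$$

**Theorem 3 (optimality).** Let $a,b>0$ with $a+b\le1$ and $a/b$ rational. There are representations $\rho_N$, $N\ge2$, with $\alpha_+=a$ and $\alpha_-=b$, such that
$$\limsup_{N\to\infty}\bar E_N/N^2\le2\pi\gamma\big(1+C(a+b)\log(1/\gamma)\big).$$

Thus $2\pi\gamma$ is asymptotically optimal in (4) and (5) as $\alpha\to0$, at each fixed rational ratio $\alpha_+/\alpha_-$. The case $a=b$ shows that the best lower coefficient in (1) depending only on $\alpha$ is $2\pi\alpha(1+O(\alpha^{1/3}))$.

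For the last theorem, let $\omega(x)=x^\perp/|x|^2$. For $u\in H^1(Q)$ let $A_u=\omega*(1_Q|u|^2)$, so that $\operatorname{curl}A_u=2\pi|u|^2$. Define the Chern–Simons–Schrödinger energy and its bulk constant by
$$\mathcal E[u]=\int_Q\Big(|(\nabla+iA_u)u|^2+2\pi|u|^4\Big),\qquad e_*=\inf_{0\ne u\in H^1_0(Q)}\frac{\mathcal E[u]}{\|u\|_2^4}.$$

**Theorem 4 (abelian anyons).** We have $4\pi\le e_*<\infty$, and for abelian anyons
$$\frac{E_N}{\alpha N^2}\to e_*,\qquad\frac{\bar E_N}{\alpha N^2}\to e_*\qquad\text{as }\alpha\to0,\ \alpha N\to\infty.$$
If $K_{\rm LT}(\alpha)$ is the best constant in $T\ge K_{\rm LT}\int\varrho^2$ on $\mathbb R^2$ valid for all $N$, then $K_{\rm LT}(\alpha)/\alpha\to4\pi$ as $\alpha\to0$.

The Thomas–Fermi guess $2\pi\alpha$ discussed in [LQ] is therefore asymptotically right as a universal lower bound. For abelian anyons it is asymptotically too small by a factor of at least $2$. We do not evaluate $e_*$ in closed form, and we do not determine optimal constants at fixed $\alpha$.

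## 2. Preliminaries

For $n\le N$, states of $n$ particles refer to $\rho|_{B_n}$. For $n\ge2$ this representation has the same $\alpha_\pm$. We write $E_n(R)$ for the infimum on a rectangle $R$, with $E_0=E_1=0$. We use two basic facts from [LQ, Section 5].

**(F1) Bracketing.** Suppose exactly $n$ particles lie in a subrectangle, and freeze the others. Then $\Psi$ restricts to a state on that subrectangle, for a representation equivalent to $\rho|_{B_n}$. In particular, if rectangles $R_i$ tile $Q$, then $E_N\ge\min_{\sum n_i=N}\sum_iE_{n_i}(R_i)$.

**(F2) Simple exchange.** Fix the midpoint of two particles and the positions of all others. Write the relative position of the pair as $re^{i\varphi}$. Suppose the disc with the pair as diameter lies in the domain and contains no other particle. Then $\Psi(r,\varphi+\pi)=U\Psi(r,\varphi)$, with $U$ unitarily equivalent to $\rho(\sigma_1)$. Diagonalizing $U$ gives an expansion, orthogonal in $L^2(0,2\pi)$,
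$$\Psi=\sum_\lambda u_\lambda(r)e^{i\lambda\varphi},\qquad\lambda\notin(-\alpha_-,\alpha_+).\tag{6}$$
The opposite orientation convention interchanges $\alpha_+$ and $\alpha_-$ and affects none of our theorems.

Identify $x_j$ with $z_j\in\mathbb C$ and set
$$\tau_j^+=2|\partial_{z_j}\Psi|^2,\qquad\tau_j^-=2|\partial_{\bar z_j}\Psi|^2,\qquad T^\pm=\sum_j\int\tau_j^\pm .$$
Then $\tau_j^++\tau_j^-=|\nabla_j\Psi|^2$. The quotients $T^\pm/\|\Psi\|^2$ are invariant under rotations and scale as inverse area.

The next lemma is a variant of the scaling recursion in [LSe].

**Lemma 5.** Let $R$ be a square and $k=4$, or a rectangle of side ratio $\sqrt2$ and $k=2$. Fix $c_\pm>0$. Let $W_n$ be the infimum of $c_+T^++c_-T^-$ over normalized $n$-particle states on $R$. Suppose $A,B\ge0$ and an integer $m\ge1$ satisfy $A(m+1)\ge(k+1)B$. If $W_n\ge An-B$ for $0\le n\le \min(m,N)$, then this holds for all $n\le N$.

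*Proof.* Divide $R$ repeatedly into $k$ congruent cells similar to $R$, and use induction on $n>m$.

Almost every configuration has a smallest cell containing all $n$ particles. Fix this cell, of generation $i\ge0$, and fix the assignment of the particles to its $k$ children. The corresponding configurations form a product set, and each child contains fewer than $n$ particles.

By (F1) and the induction hypothesis, the weighted energy on this set is at least $k^{i+1}(An-kB)$ times the squared norm on it. Since $An\ge(k+1)B$, this factor is at least $An-B$. The product sets partition configuration space up to a null set, so we may sum over them. ∎

## 3. Proof of Theorem 1

**Two particles.** We first show that a rectangle $R=[0,L_1]\times[0,L_2]$ with $L_1,L_2\le L$ satisfies
$$E_2(R)\ge2\pi\alpha/L^2.\tag{7}$$

We transport the problem to Gaussian space, a device familiar from concentration of measure [P]. Let $H$ be the standard normal distribution function, and let $S(s,s')=(L_1H(s),L_2H(s'))$. This map is an orientation-preserving diffeomorphism onto the interior of $R$. It sends Gaussian measure to normalized Lebesgue measure, and $\|DS\|^2\le L^2/2\pi$.

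It therefore suffices to prove $\int|\nabla\psi|^2\ge\alpha\int|\psi|^2$ in Gaussian measure, where $\psi(\xi_1,\xi_2)=\Psi(S\xi_1,S\xi_2)$. The variables $(\xi_1\pm\xi_2)/\sqrt2$ are independent standard Gaussians. Fix the sum, and use polar coordinates for $(\xi_1-\xi_2)/\sqrt2$. The function $\psi$ is bounded, vanishes near $r=0$, and has an expansion (6). Hence
$$\begin{aligned}\iint\Big(|\partial_r\psi|^2+\frac{|\partial_\varphi\psi|^2}{r^2}\Big)e^{-r^2/2}r\,dr\,d\varphi&\ge\iint\Big(|\partial_r\psi|^2+\frac{\alpha^2|\psi|^2}{r^2}\Big)e^{-r^2/2}r\,dr\,d\varphi\\&\ge\alpha\iint\partial_r|\psi|^2\,e^{-r^2/2}dr\,d\varphi\\&=\alpha\iint|\psi|^2e^{-r^2/2}r\,dr\,d\varphi .\end{aligned}$$
This proves (7).

**Many particles.** Let $R$ have sides $L$ and $L/\sqrt2$. Lemma 5, with $c_\pm=1$, $k=m=2$ and $A=B=2\pi\alpha/L^2$, gives
$$E_n(R)\ge2\pi\alpha(n-1)/L^2.$$
Pulling back by a linear contraction gives the same bound for any rectangle with sides at most $L$ and $L/\sqrt2$.

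Tile $Q$ by $pp'$ rectangles with sides $1/p$ and $1/p'$. Then (F1) gives
$$E_N\ge2\pi\alpha\min(p^2,p'^2/2)\,(N-pp').$$

Choose a power of two $M\in[N/3,2N/3]$, and write $M=pp'$ with $p'\in\{p,2p\}$. We obtain
$$E_N\ge\pi\alpha M(N-M)\ge\tfrac{2\pi}9\alpha N^2.$$
For the asymptotic bound, take instead $p=\lfloor(N/(2\sqrt2))^{1/2}\rfloor$ and $p'=\lceil\sqrt2p\rceil$. Then $pp'=N/2+O(\sqrt N)$.

**Upper bound.** Divide $Q$ into $p$ equal horizontal strips. Assign at most $\lceil N/p\rceil$ labelled particles to each strip, and require the particles in a strip to have increasing first coordinates.

These configurations form an open convex set. It contains no collisions and is disjoint from its permuted copies. It therefore embeds in configuration space as a simply connected set, on which every flat bundle has a parallel unit section. So $\bar E_N$ is at most its lowest scalar Dirichlet eigenvalue.

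Use a sine in each vertical variable, and a Slater determinant of sines in the horizontal variables of each strip. This gives
$$\bar E_N\le\pi^2p^2N+\pi^2p\sum_{i=1}^{\lceil N/p\rceil}i^2 .$$
The choice $p=\lceil3^{-1/4}\sqrt N\rceil$ finishes the proof. ∎

## 4. A contact inequality

From now on $\alpha>0$. Write $r_{jk}=|x_j-x_k|$ and $d(x)=\operatorname{dist}(x,\partial Q)$. Let
$$T^\pm_m=\sum_j\int1\{\min_{k\ne j}r_{jk}<1/m\}\,\tau_j^\pm$$
be the energy of particles that have a close neighbour.

**Proposition 6.** Let $0<a\le\alpha_+$, $0<b\le\alpha_-$, $0<\varepsilon\le1$ and $n\le m$. Every $n$-particle state on $Q$ satisfies
$$2\pi(1-\varepsilon)\,n(n-1)\|\Psi\|^2\le\frac{T_m^+}a+\frac{T_m^-}b+\frac{Cm}\varepsilon\,T .$$

Step 2 of the proof is a holomorphic form of Dyson's lemma [D]. A splitting into isolated pairs and three-body terms is also used, for a dynamical problem, in [GP].

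*Proof.* We may assume $n\ge2$ and $\|\Psi\|=1$.

**Step 1: an identity.** Let $G$ solve $\Delta G=2\pi(\delta_0-\frac14)$ on the torus $\mathbb R^2/(2\mathbb Z)^2$. It is even in each coordinate, and $G(x)-\log|x|$ is smooth near $0$. For $x,y\in Q$ let
$$K(x,y)=\sum_{y'=(\pm y^{1},\,\pm y^{2})}\nabla G(x-y').$$
For interior $y$, the field $K(\cdot,y)$ is tangent to $\partial Q$ and has divergence $-2\pi$ away from $y$.

Each reflected or periodic image of $y$, other than $y$ itself, is at distance at least $\max(|x-y|,d(x))$ from $x$. Hence
$$\Big|K(x,y)-\frac{x-y}{|x-y|^2}\Big|\le\frac C{|x-y|+d(x)}.\tag{8}$$

Define a vector field $F$ on $Q^n$ by $F_j=\sum_{k\ne j}K(x_j,x_k)$. Since $\Psi$ vanishes near collisions, integration by parts gives
$$2\pi n(n-1)=\int F\cdot\nabla|\Psi|^2.\tag{9}$$

**Step 2: isolated pairs.** Let $X=(x_j+x_k)/2$. Call $\{j,k\}$ *isolated* if
$$r_{jk}<s_{jk}:=\min\Big\{\frac1m,\ \frac12d(X),\ \frac12\min_{l\ne j,k}|x_l-X|\Big\},$$
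and let $\chi_{jk}$ be the indicator of this event.

Distinct isolated pairs are disjoint. Indeed, $r_{jl}\le r_{jk}$ implies $|x_l-X|\le\frac32r_{jk}$, and then $\{j,k\}$ is not isolated.

Split $F=F^0+F^1$, where $F_j^0=\sum_{k\ne j}\chi_{jk}(x_j-x_k)/r_{jk}^2$. Fix a pair, its midpoint and all other particles, and put $\zeta=z_j-z_k=re^{i\varphi}$. Then $s=s_{jk}$ is fixed. The contribution of this pair to $\int F^0\cdot\nabla|\Psi|^2$ is
$$\int_{|\zeta|<s}\frac2r\,\partial_r|\Psi|^2=2\int_0^{2\pi}|\Psi(s,\varphi)|^2d\varphi .$$

On a mode $u(r)e^{i\lambda\varphi}$ of (6), the quantities $2|\partial_\zeta\Psi|^2$ and $2|\partial_{\bar\zeta}\Psi|^2$ equal $\frac12|u'+\lambda u/r|^2$ and $\frac12|u'-\lambda u/r|^2$. Their difference is $\lambda(|u|^2)'/r$. Therefore
$$\int_0^s\tfrac12\big|u'\pm\lambda u/r\big|^2r\,dr\ge\pm\lambda|u(s)|^2.$$
Use the upper sign when $\lambda\ge a$ and the lower sign when $\lambda\le-b$. Summing over modes gives
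$$\int_0^{2\pi}|\Psi(s,\varphi)|^2d\varphi\le\int_{|\zeta|<s}\Big(\frac{2|\partial_\zeta\Psi|^2}a+\frac{2|\partial_{\bar\zeta}\Psi|^2}b\Big).$$

Since $\partial_\zeta=\frac12(\partial_{z_j}-\partial_{z_k})$, we have $4|\partial_\zeta\Psi|^2\le\tau_j^++\tau_k^+$, and likewise $4|\partial_{\bar\zeta}\Psi|^2\le\tau_j^-+\tau_k^-$. Integrate over the remaining variables and sum over pairs. By disjointness,
$$\int F^0\cdot\nabla|\Psi|^2\le T_m^+/a+T_m^-/b.\tag{10}$$

**Step 3: the remainder.** If $\chi_{jk}=0$, then one of the following holds:

- $r_{jk}\ge1/m$;
- $d(x_j)\le\frac52r_{jk}$;
- $r_{jl}\le\frac52r_{jk}$ for some $l\ne j,k$.

Expand $|F_j^1|^2$. Use these alternatives and (8) for the diagonal terms, and $|K(x,y)|\le C/|x-y|$ for the others. This gives
$$|F^1|^2\le C\sum_{j\ne k}\Big(\frac m{r_{jk}}+\frac1{(r_{jk}+d(x_j))^2}\Big)+C\sum_{j,k,l\text{ distinct}}\frac1{r_{jk}r_{jl}}.\tag{11}$$

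We claim that each of the weights
$$r_{12}^{-1},\qquad(r_{12}+d(x_1))^{-2},\qquad(r_{12}r_{13})^{-1}$$
has expectation at most $C(1+T/n)$. By symmetry and the diamagnetic inequality, $\|\nabla_j|\Psi|\|^2\le T/n$. Freeze all particles but two, and use a bounded extension operator $H^1(Q^2)\to H^1(\mathbb R^4)$.

- The first weight is controlled by Kato's inequality $|x|^{-1}\le C\sqrt{-\Delta}$ on $\mathbb R^2$.
- For the third, fix $x_1$. The tensor square of Kato's inequality gives $(r_{12}r_{13})^{-1}\le C(-\Delta_2-\Delta_3)$.
- The second is at most the sum of four weights $(|x_2-x_1|^2+h^2)^{-1}$, where $h$ is the signed distance from $x_1$ to the line through a side of $Q$. Apply Hardy's inequality in the three variables $(x_2-x_1,h)$.

This proves the claim. As $n\le m$, (11) yields $\int|F^1|^2|\Psi|^2\le Cn^2m(1+T/n)$. Consequently
$$\int F^1\cdot\nabla|\Psi|^2\le Cn\sqrt{mT}+CmT\le2\pi\varepsilon\,n(n-1)+\frac{Cm}\varepsilon T.$$
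Combine this with (9) and (10). ∎

## 5. Proof of Theorem 2

By enlarging $C$, we may assume that $\varepsilon:=\alpha^{1/3}$ is smaller than a fixed constant. Put $\Lambda=1/\varepsilon$ and $m=\lceil5\Lambda\rceil$. Let $(a,b)$ be either $(\alpha_+,\alpha_-)$ or $(\alpha,\alpha)$.

Let $\Psi$ be a normalized state on a square. Define one-body densities $t^\pm$ by
$$\int_qt^\pm=\sum_j\int1_q(x_j)\,\tau_j^\pm,$$
and put $t=t^++t^-$. Define the current $\mathbf j$ in the same way from $\operatorname{Im}\langle\Psi,\nabla_j\Psi\rangle$. Flatness of the bundle and the Cauchy–Schwarz inequality give
$$t^+-t^-=\operatorname{curl}\mathbf j,\qquad|\mathbf j|\le\sqrt{\varrho t},\qquad|\nabla\varrho|\le2\sqrt{\varrho t}.\tag{12}$$

**Local exclusion.** Take $c_+=a^{-1}+C\varepsilon^{-2}$ and $c_-=b^{-1}+C\varepsilon^{-2}$, and let $1\le\nu\le\Lambda$. Since $n(n-1)\ge(2\nu-1)n-\nu^2$, Proposition 6 gives
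$$W_n\ge2\pi(1-\varepsilon)\big[(2\nu-1)n-\nu^2\big]$$
on $Q$ for $n\le m$. We have $(2\nu-1)(m+1)\ge5\nu^2$, so Lemma 5 extends this bound to all $n\le N$.

Now let $q$ be a subsquare with $\nu_q:=\int_q\varrho\le\Lambda$. Apply (F1) with $\nu=\nu_q$ and average over the number of particles in $q$:
$$\int_q(c_+t^++c_-t^-)\ge2\pi(1-\varepsilon)\frac{\nu_q^2-\nu_q}{|q|}.\tag{13}$$
For $\nu_q<1$ this inequality is trivial.

We recover $\int\varrho^2$ through a gradient correction, as in [N]. The scale-invariant Sobolev–Poincaré inequality and (12) give
$$\int_q\varrho^2-\frac{\nu_q^2}{|q|}\le C\Big(\int_q|\nabla\varrho|\Big)^2\le C\Lambda\int_qt.\tag{14}$$

**Covering.** We use the stopping-time construction of [LSo1]. Start from any subsquare $S$, and divide a square into four whenever its mass exceeds $\Lambda$. The process stops because $\varrho$ is bounded. We claim that the final squares satisfy
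$$\sum_q\frac{\nu_q}{|q|}\le\frac N{|S|}+22\varepsilon\int_S\varrho^2.\tag{15}$$

This is clear if $S$ is not divided. Otherwise the left side is at most $16\Lambda\sum_p|p|^{-1}$, summed over the divided squares $p$. Summing a geometric series over ancestors bounds $\sum_p|p|^{-1}$ by $\frac43$ times the same sum over the minimal divided squares. These are disjoint, and each satisfies $|p|^{-1}\le\Lambda^{-2}\int_p\varrho^2$. This proves (15).

Put $g=2ab/(a+b)\le2\varepsilon^3$ and $\kappa=(b-a)/(a+b)$. Then $g/a=1+\kappa$ and $g/b=1-\kappa$. Combine (12)–(15) and multiply by $g$:
$$2\pi g\Big[(1-23\varepsilon)\int_S\varrho^2-\frac N{|S|}\Big]\le(1+C\varepsilon)\,T+\kappa\oint_{\partial S}\mathbf j\cdot d\ell .\tag{16}$$

**Conclusion.** For (5), take $(a,b)=(\alpha_+,\alpha_-)$ and let $S$ increase to $\mathbb R^2$. The boundary term eventually vanishes.

For (3), take $a=b=\alpha$ and $S=Q$. Then $\kappa=0$, and $\int_Q\varrho^2\ge N^2$.

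For (4), we may assume $\alpha N\ge1$ and $T\le2\pi\gamma N^2$. The case $a=b=\alpha$ of (16) then gives $\int_Q\varrho^2\le CN^2$. Let $\eta=\frac14(\alpha N)^{-1/3}$. By the coarea formula and (12), some square $S=[s,1-s]^2$ with $0<s<\eta$ satisfies
$$\int_{\partial S}|\mathbf j|\le\eta^{-1}\sqrt{NT}\le C\alpha N^2(\alpha N)^{-1/6}.$$
By Cauchy–Schwarz the mass outside $S$ is at most $CN\sqrt\eta$. Hence $\int_S\varrho^2\ge N^2(1-C\sqrt\eta)$. Also $N/|S|\le4N\le4\alpha N^2$. Now (16) with $(a,b)=(\alpha_+,\alpha_-)$ gives (4). ∎

## 6. Trial states and proof of Theorem 3

Let $\theta:\mathbb Z/M\to[-1,1]\setminus\{0\}$. The space $(\mathbb C^M)^{\otimes n}$ has a basis $e_c$ indexed by colourings $c\in(\mathbb Z/M)^n$. Put $\theta_{jk}=\theta(c_j+c_k)$, and define
$$\rho(\sigma_j)e_c=e^{i\pi\theta_{j,j+1}}e_{c'},$$
where $c'$ is $c$ with its $j$th and $(j+1)$th entries interchanged. This is a unitary representation: both sides of each braid relation produce the same permutation and the same pair phases. The case $M=1$ gives abelian anyons.

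Write the $c$-component of a section as $\Phi(x,c)\prod_{j<k}e^{i\theta_{jk}\arg(z_k-z_j)}$. This identifies sections with functions $\Phi$ symmetric in the pairs $(x_j,c_j)$. It turns $\nabla_j$ into
$$D_j=\nabla_j+i\sum_{k\ne j}\theta_{jk}\,\omega(x_j-x_k).$$

The restriction of $\rho$ to $B_{n_1}\times\dots\times B_{n_s}$ is the tensor product of the smaller representations. So Dirichlet states on disjoint squares can be multiplied. Placing $n$ particles in each small square, and any leftover particles in one more, gives
$$\bar E_N\le\big\lceil\sqrt{N/n}\,\big\rceil^2\Big(\frac Nn\bar E_n+\max_{n'<n}\bar E_{n'}\Big).\tag{17}$$

Let $\mu_0,\mu_1,\mu_2$ be the averages of $\theta,|\theta|,\theta^2$ over $\mathbb Z/M$. The next lemma is a quantitative, coloured version of the Jastrow computation in [AGL].

**Lemma 7.** Let $u$ be Lipschitz on $Q$, vanish on $\partial Q$, and satisfy $\|u\|_2=1$. There is a constant $C_u$, depending only on a bound for $\|u\|_\infty$, with the following property. For $n\ge\max(C_u,\|\nabla u\|_2)$, some normalized element of the form closure of the Dirichlet states satisfies $\|\varrho/n-|u|^2\|_1\le C_u/n$ and
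$$\frac Tn\le\big\|(\nabla+i(n-1)\mu_0A_u)u\big\|_2^2+2\pi(n-1)\mu_1\|u\|_4^4+C_u\Big(\mu_2\,n\log n+\frac1n\Big).$$

*Proof.* Give the colourings the uniform probability measure. Let $\ell=n^{-3}$ and
$$\Phi=J\prod_ju(x_j),\qquad J=\prod_{j<k}\min\{1,(r_{jk}/\ell)^{|\theta_{jk}|}\}.$$
Then $0\le J\le1$, and a union bound gives $\|\Phi\|^2\ge1-C_un^2\ell^2$. This implies the statement about $\varrho$.

Write $x=x_1$ and $\omega_\ell=\omega1_{|\cdot|>\ell}$. Let $\mathbb E$ average over the colours and over independent $x_2,\dots,x_n$ with law $|u|^2$. Then
$$\|D_1\Phi\|^2=\mathbb E\int J^2\Big|V+u\sum_{k\ge2}Z_k\Big|^2dx,$$
where
$$V=\nabla u+iu\sum_{k\ge2}\theta_{1k}\,\omega_\ell(x-x_k),\qquad Z_k=1_{r_{1k}\le\ell}\,\frac{|\theta_{1k}|(x-x_k)+i\theta_{1k}(x-x_k)^\perp}{r_{1k}^2}.$$

Given $c_1$, the summands in $V$ are independent, with mean $\mu_0\,\omega_\ell*|u|^2$. Their second moments are at most $C_u\mu_2\log n$. Also $\|(\omega-\omega_\ell)*|u|^2\|_\infty\le C_u\ell$. Thus
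$$\mathbb E\int|V|^2\le\|(\nabla+i(n-1)\mu_0A_u)u\|_2^2+C_u(\mu_2n\log n+n^2\ell).$$

For the terms $|uZ_k|^2$, keep only the $(1,k)$ factor of $J$. We have
$$\int_{|y|<\ell}\frac{2\theta^2}{|y|^2}\Big(\frac{|y|}\ell\Big)^{2|\theta|}dy=2\pi|\theta|.$$
By Young's inequality these terms sum to at most $2\pi(n-1)\mu_1\|u\|_4^4$.

For the cross terms, note that $\int|Z_k||u(x_k)|^2dx_k\le C_u\ell$. On the support of $Z_k$ we have $|V|\le|\nabla u|+|u|\sum_{l\ne1,k}r_{1l}^{-1}$. All cross terms together are therefore at most $C_un^2\ell=C_u/n$.

The total is at most $C_un^2$, so normalizing $\Phi$ costs at most $C_un^{-2}$.

Finally, $\Phi$ has finite energy and is $O(r_{jk}^{\min|\theta|})$ near each collision. Cutting it off at distance $s$ from the collisions gives functions that converge to $\Phi$ in the form norm as $s\to0$. These are Lipschitz and vanish on the boundary, so they are limits of Dirichlet states. ∎

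*Proof of Theorem 3.* Choose $M$ and $\theta$ so that $\theta=a$ on a fraction $b/(a+b)$ of $\mathbb Z/M$, and $\theta=-b$ elsewhere.

The spectrum of $\rho(\sigma_1)$ contains $e^{i\pi a}$ and $e^{-i\pi b}$, and is contained in $\{\pm e^{i\pi a},\pm e^{-i\pi b}\}$. Since $a+b\le1$, we get $\alpha_+=a$ and $\alpha_-=b$. Moreover
$$\mu_0=0,\qquad\mu_1=\gamma\le\frac{a+b}2,\qquad\mu_2=\frac{\gamma(a+b)}2.$$

Let $u$ be the normalized multiple of $\min(1,4d(x)/\gamma)$. Then $\|u\|_\infty\le2$, $\|u\|_4^4\le1+C\gamma$ and $\|\nabla u\|_2^2\le C/\gamma$. Take $n=\lceil C_0\gamma^{-3}\rceil$ with $C_0$ a large universal constant. Lemma 7 and (17) give
$$\limsup_{N\to\infty}\frac{\bar E_N}{N^2}\le\frac{\bar E_n}{n^2}\le2\pi\gamma+C\gamma^2+C\gamma(a+b)\log(1/\gamma).$$
This is the claimed bound. ∎

## 7. The abelian gas

In this section $M=1$ and $\theta=\alpha$. Put
$$e(\beta)=\inf\{\mathcal E[u]:u\in H^1(Q),\ \|u\|_2^2=\beta\}.$$

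### 7.1 A mean-field lower bound for point fluxes

We use the quantum de Finetti theorem of Størmer and Hudson–Moody in the following form [LNR, Section 2].

*Let $\Phi_N$ be normalized symmetric functions whose one-particle density matrices are precompact in trace norm. Then there are a subsequence and a probability measure $P$ on the unit sphere of $L^2(Q)$ such that, for every $k$, the normalized $k$-particle density matrices converge in trace norm to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,dP(u)$.*

**Proposition 8.** If $N\to\infty$ and $\alpha N\to\beta\in(0,\infty)$, then $\liminf\alpha E_N\ge e(\beta)$.

*Proof.* It suffices to consider normalized states $\Phi=\Phi_N$ for which $T/N=\|D_1\Phi\|^2$ has a finite limit. Constants in this proof may depend on this sequence.

As in Lieb and Seiringer's treatment of the Bose gas [LiS], we split the energy into a part near collisions and a part away from them. Let
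$$\mathcal N=\{\min_{k\ge2}r_{1k}<N^{-2/3}\}.$$

**Step 1: compactness.** Fix $X'=(x_2,\dots,x_N)$. Let $\phi=\Phi(\cdot,X')$ and $Y=\|\phi\|_2+\|D_1\phi\|_2$. The diamagnetic and Sobolev inequalities give $\|\phi\|_4\le CY$. The vector potential in $D_1$ is bounded in $L^{4/3}(Q)$, uniformly in $X'$ and $N$. Hence $\|\nabla\phi\|_1\le CY$.

Bounded subsets of $W^{1,1}\cap L^4$ are precompact in $L^2$. So for each $\delta>0$ there is a finite-rank projection $\Pi$, independent of $X'$ and $N$, with $\|(1-\Pi)\phi\|_2\le\delta Y$. Since $\int Y^2dX'\le C$, the one-particle density matrices are precompact. Pass to a subsequence with de Finetti measure $P$.

**Step 2: energy near collisions.** Fix $\varepsilon,\delta\in(0,1)$ and a grid of equal squares $q$ in $Q$. Let $n_q$ be the number of particles in $q$.

Apply Proposition 6 in each square, with $a=b=\alpha$ and $m=\lceil\delta N\rceil$. For large $N$ we have $1/m<N^{-2/3}$. Writing $\langle\cdot\rangle$ for expectation in $|\Phi|^2$, we obtain
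$$\|1_{\mathcal N}D_1\Phi\|^2+\frac{C\delta}\varepsilon\ge2\pi(1-\varepsilon)\frac\alpha N\sum_q\frac{\langle n_q(n_q-1)1_{n_q\le m}\rangle}{|q|}.$$

By convergence of moments, $n_q/N$ converges in law to $w_q(u)=\int_q|u|^2$ under $P$. The function $w\mapsto w^21_{w<\delta}$ is lower semicontinuous. So the lower limit of the right side is at least
$$2\pi(1-\varepsilon)\beta\int\sum_q\frac{w_q^2}{|q|}1_{w_q<\delta}\,dP.$$

Let the mesh tend to zero. For each $u$, all the $w_q$ are eventually below $\delta$. By Lebesgue differentiation and Fatou's lemma, the lower limit of the last integral is at least $\int\|u\|_4^4dP$. Letting $\delta\to0$ and then $\varepsilon\to0$ gives
$$\liminf\|1_{\mathcal N}D_1\Phi\|^2\ge2\pi\beta\int\|u\|_4^4\,dP.\tag{18}$$
In particular, the integral on the right is finite.

**Step 3: energy away from collisions.** Let $f$ be a smooth $\mathbb C^2$-valued function supported in the interior of $Q$. Write $(f,\cdot)$ for the pairing in the variable $x_1$. We claim that
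$$\lim\int\big|(f,1_{\mathcal N^c}D_1\Phi)\big|^2dX'=\int\big|(f,(\nabla+i\beta A_u)u)\big|^2dP,\tag{19}$$
where $\nabla u$ is understood as a distribution.

For fixed $X'$, the set $\mathcal N$ has area at most $\pi N^{-1/3}$. By Cauchy–Schwarz we may therefore drop the indicator on the left.

Next replace $\omega$ by $\omega_s=\omega1_{|\cdot|>s}$ on both sides. We have $\|\omega-\omega_s\|_{4/3}=C\sqrt s$. By the $L^4$ bounds of Steps 1 and 2, the square root of each integral changes by $O(\sqrt s)$, uniformly in $N$. So it suffices to prove (19) for $\omega_s$.

Define the bounded function
$$h(x,y)=-\overline{\operatorname{div}f(x)}+i\beta\,\overline{f(x)}\cdot\omega_s(x-y).$$
After integration by parts, the pairing on the left of (19) equals
$$\frac1{N-1}\sum_{k\ge2}\int h(x_1,x_k)\,\Phi\,dx_1,$$
up to $o(1)$ in $L^2(dX')$. Its squared norm is the expectation of a fixed bounded three-particle operator, plus $O(1/N)$. By the de Finetti theorem it converges to
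$$\int\Big|\iint h(x,y)u(x)|u(y)|^2dx\,dy\Big|^2dP.$$
This proves (19).

Choose an $L^2$-orthonormal sequence of such functions $f_i$ whose span is dense in $H_0^1$. Bessel's inequality and (19) give
$$\liminf\|1_{\mathcal N^c}D_1\Phi\|^2\ge\int\sum_i\big|(f_i,(\nabla+i\beta A_u)u)\big|^2dP.\tag{20}$$

For $P$-almost every $u$ we have $u\in L^4$. Then $A_u\in L^4(Q)$ by Young's inequality, so $A_uu\in L^2$. Finiteness of the sum in (20) now shows that $u\in H^1$, and that the sum equals $\|(\nabla+i\beta A_u)u\|_2^2$.

Add (18) and (20), and multiply by $\beta$. The result is $\lim\alpha T\ge\int\mathcal E[\sqrt\beta\,u]\,dP\ge e(\beta)$. ∎

### 7.2 Independence of boundary conditions

For the functional without the quartic term, the analogue of the next lemma is due to Correggi, Lundholm and Rougerie [CLR].

**Lemma 9.** $\liminf_{\beta\to\infty}e(\beta)/\beta^2\ge e_*$.

*Proof.* It suffices to consider $u$ with $\|u\|_2^2=\beta$ and $\mathcal E[u]\le e_*\beta^2$. Then $\|u\|_4^4\le C\beta^2$.

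Fix a small $\eta>0$ and put $w=\beta^{-2/3}$. For large $\beta$, the pigeonhole principle gives a layer $L=\{s<d(x)<s+w\}$ inside $\{d<\eta\}$ with
$$\int_L|u|^4\le C_\eta\beta^2w.$$
Let $Q'=\{d>s\}$ and $\chi=\min(1,(d-s)_+/w)$. Solve
$$\Delta h=f:=2\pi(1-\chi^2)|u|^2\ \text{ in }Q',\qquad h\in H_0^1(Q').$$

Within $Q'$, the function $f$ is supported in $L$. Also $\|h\|_{L^2(L)}\le Cw\|\nabla h\|_2$. Testing the equation with $h$ gives $\|\nabla h\|_2\le Cw\|f\|_2$. Expansion in a sine series gives $\|\nabla^2h\|_2=\|f\|_2$. By Ladyzhenskaya's inequality, $\|\nabla h\|_4^2\le Cw\|f\|_2^2$. It follows that
$$\|u\nabla h\|_2^2\le C_\eta\beta^3w^2=C_\eta\beta^{5/3},\qquad\|u\nabla\chi\|_2^2\le C_\eta\beta/w=C_\eta\beta^{5/3}.$$

The field $A_u-A_{\chi u}-\nabla^\perp h$ is curl-free in $Q'$. It therefore equals $\nabla\xi$ for some real $\xi\in W^{1,4}(Q')$. The function $v=\chi e^{i\xi}u$, extended by zero, belongs to $H_0^1(Q)$. On $Q'$ it satisfies
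$$e^{-i\xi}(\nabla+iA_v)v=\chi(\nabla+iA_u)u+u\nabla\chi-i\chi u\nabla^\perp h.$$
Hence $\mathcal E[v]\le\mathcal E[u]+C_\eta\beta^{11/6}$. By Cauchy–Schwarz, $\|v\|_2^2\ge\beta(1-C\sqrt\eta)$.

Use $\mathcal E[v]\ge e_*\|v\|_2^4$, let $\beta\to\infty$, and then let $\eta\to0$. ∎

### 7.3 Proof of Theorem 4

**The constant.** The functional $\mathcal E$ is finite and continuous on $H^1(Q)$. So $e_*<\infty$, and its definition may be restricted to smooth compactly supported $u$. For such $u$, the standard magnetic inequality $\int|(\nabla+iA)u|^2\ge\int(\operatorname{curl}A)|u|^2$ gives
$$\mathcal E[u]\ge4\pi\|u\|_4^4\ge4\pi\|u\|_2^4 .$$

**Upper bound.** Fix such a $u\ne0$, and put $\beta=\|u\|_2^2$ and $n=\lceil\beta/\alpha\rceil$. Lemma 7, applied to $u/\sqrt\beta$, gives $\alpha\bar E_n\le\mathcal E[u]+o(1)$ as $\alpha\to0$.

If also $\alpha N\to\infty$, then $N/n\to\infty$. By (2), the leftover term in (17) is $O(N)=o(\alpha N^2)$. Therefore
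$$\limsup\frac{\bar E_N}{\alpha N^2}\le\frac{\mathcal E[u]}{\beta^2}.$$
Take the infimum over $u$.

**Lower bound.** Let $0<e'<e_*$. By Lemma 9 there is $\beta_0>0$ with $e(\beta)>e'\beta^2$ for all $\beta\ge\beta_0$. Put $\beta_1=24e_*\beta_0$. Proposition 8 and compactness of $[\beta_0,\beta_1]$ show that, for small $\alpha$,
$$E_n\ge e'\alpha n^2\qquad\text{whenever }\beta_0\le\alpha n\le\beta_1.$$

For $\alpha N\ge2\beta_0$, choose a power of two $p$ such that $\nu=N/p^2$ satisfies $2\beta_0\le\alpha\nu\le8\beta_0$. Then
$$E_n\ge e'\alpha(2\nu n-\nu^2)\qquad\text{for all }n\ge0.$$
There are three cases to check.

- If $\alpha n<\beta_0$, the right side is negative.
- If $\beta_0\le\alpha n\le\beta_1$, use $n^2\ge2\nu n-\nu^2$.
- If $\alpha n>\beta_1$, Theorem 1 gives $E_n\ge\frac{2\pi}9\beta_1n\ge2e'\alpha\nu n$.

Bracketing into $p^2$ equal squares now gives $E_N\ge e'\alpha N^2$. Let $e'\uparrow e_*$.

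**The Lieb–Thirring constant.** Since $\gamma=\alpha(2-\alpha)$, inequality (5) gives $\liminf K_{\rm LT}(\alpha)/\alpha\ge4\pi$.

For the converse, use the Jackiw–Pi soliton [JP],
$$u_0(x)=\frac{\sqrt{2/\pi}}{1+|x|^2},\qquad A_{u_0}(x)=\frac{2x^\perp}{1+|x|^2}.$$
Direct integration over $\mathbb R^2$ gives
$$\int|(\nabla+iA_{u_0})u_0|^2=\frac83=2\pi\int u_0^4 .$$

Cut off $u_0$ smoothly at a large radius. Then translate it and rescale by $u\mapsto\lambda u(\lambda\,\cdot)$, which preserves $\mathcal E[u]/\|u\|_4^4$. This produces smooth $u$, supported inside $Q$, with $\mathcal E[u]/\|u\|_4^4$ arbitrarily close to $4\pi$.

For $n=\lceil\|u\|_2^2/\alpha\rceil$, the trial functions of Lemma 7 satisfy $\alpha T\le\mathcal E[u]+o(1)$ and $\alpha\varrho\to|u|^2$ in $L^1$. By Fatou's lemma, the Lieb–Thirring inequality extends to the form closure, and $\liminf\alpha^2\int\varrho^2\ge\|u\|_4^4$. Hence
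$$\limsup_{\alpha\to0} \frac{K_{\rm LT}(\alpha)}{\alpha}\le\frac{\mathcal E[u]}{\|u\|_4^4},$$
and the right side can be taken arbitrarily close to $4\pi$. ∎

## References

- [AC] *Anyon crystallization by statistics*, arXiv:2609.25249.
- [AGL] A. Ataei, T. Girardot, D. Lundholm, *Microscopic derivation of the stationary Chern–Simons–Schrödinger equation for almost-bosonic anyons*, arXiv:2504.17488.
- [CLR] M. Correggi, D. Lundholm, N. Rougerie, *Local density approximation for the almost-bosonic anyon gas*, Anal. PDE 10 (2017).
- [D] F. J. Dyson, *Ground-state energy of a hard-sphere gas*, Phys. Rev. 106 (1957).
- [GP] *Gross–Pitaevskii dynamics for almost-bosonic anyons*, arXiv:2612.16663.
- [JP] R. Jackiw, S.-Y. Pi, *Soliton solutions to the gauged nonlinear Schrödinger equation on the plane*, Phys. Rev. Lett. 64 (1990).
- [LiS] E. H. Lieb, R. Seiringer, *Proof of Bose–Einstein condensation for dilute trapped gases*, Phys. Rev. Lett. 88 (2002).
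- [LL] S. Larson, D. Lundholm, *Exclusion bounds for extended anyons*, Arch. Ration. Mech. Anal. 227 (2018).
- [LNR] M. Lewin, P. T. Nam, N. Rougerie, *Derivation of Hartree's theory for generic mean-field Bose systems*, Adv. Math. 254 (2014).
- [LQ] D. Lundholm, V. Qvarfordt, *Exchange and exclusion in the non-abelian anyon gas*, arXiv:2009.12709.
- [LR] D. Lundholm, N. Rougerie, *The average field approximation for almost bosonic extended anyons*, J. Stat. Phys. 161 (2015).
- [LSe] D. Lundholm, R. Seiringer, *Fermionic behavior of ideal anyons*, Lett. Math. Phys. 108 (2018).
- [LSo1] D. Lundholm, J. P. Solovej, *Hardy and Lieb–Thirring inequalities for anyons*, Comm. Math. Phys. 322 (2013).
- [LSo2] D. Lundholm, J. P. Solovej, *Local exclusion principle for identical particles obeying intermediate and fractional statistics*, Phys. Rev. A 88 (2013).
- [N] P. T. Nam, *Lieb–Thirring inequality with semiclassical constant and gradient error term*, J. Funct. Anal. 274 (2018).
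- [P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206 (1986).
- [V] F. L. A. Visconti, *Average-field approximation for dilute almost-bosonic anyons*, arXiv:2507.01102.
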